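\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\WReach}{\mathrm{WReach}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\scol}{\mathrm{scol}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\Planar}{\mathrm{Planar}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\home}{\mathrm{top}}
\newcommand{\zz}{\mathbf{0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Tight bounds on generalized coloring numbers\\ of planar graphs and beyond}
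\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct planar graphs with weak $d$-coloring number $\Omega(d^3)$. This matches the upper bound of van den Heuvel et al.\ and refutes the conjecture of Joret and Micek that the right order is $d^2\ln d$. We also strengthen the two bounds that Nederlof, Pilipczuk, and W\k{e}grzycki obtained from coin models. Their $\Oh(d/\ln d)$ bound on $d$-admissibility is extended from planar graphs to every class that excludes a topological minor. Their $\Oh(d^4\ln d)$ bound on the weak $d$-coloring number of Koebe orderings is improved to $\Oh(d^4)$, which we show to be tight, contrary to their conjecture.
\end{abstract}

\section{Introduction}

Fix an ordering of the vertices of a graph. Degeneracy counts the earlier vertices that a vertex can reach along a single edge. The \emph{generalized coloring numbers} of Kierstead and Yang~\cite{KY} allow paths of length at most $d$ instead. For the \emph{weak $d$-coloring number} $\wcol_d$, the path has to end at its earliest vertex. For the \emph{strong $d$-coloring number} $\scol_d$, this end has to be the only vertex of the path that precedes its start. The \emph{$d$-admissibility} $\adm_d$, introduced by Dvo\v{r}\'ak~\cite{Dvo}, counts paths of the second kind that are disjoint apart from their common start. Each of these families of parameters characterizes classes of bounded expansion~\cite{Zhu,Dvo}, and their growth in $d$ governs many combinatorial and algorithmic bounds for sparse graphs; see the survey of Siebertz~\cite{Sie}.

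Planar graphs are the central test case. Writing $\wcol_d(\Planar)$ for the maximum of $\wcol_d$ over planar graphs, and similarly for the other parameters, the known bounds are
\begin{gather*}
\adm_d(\Planar)=\Theta(d/\ln d),\qquad \scol_d(\Planar)=\Theta(d),\\
\Omega(d^2\ln d)\leq \wcol_d(\Planar)\leq \binom{d+2}{2}(2d+1).
\end{gather*}
The upper bounds on $\scol_d$ and $\wcol_d$ are due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{HOQRS}. The lower bound on $\wcol_d$ is due to Joret and Micek~\cite{JM}, who conjectured that it is tight. Hodor, La, Micek, and Rambaud~\cite{HLMR} confirmed this for planar graphs of bounded treewidth, and list the general case as open.

The upper bound on $\adm_d$ was proved by Nederlof, Pilipczuk, and W\k{e}grzycki~\cite{NPW}, whose paper also presents the matching lower bound of Dvo\v{r}\'ak and Siebertz. It is attained by \emph{Koebe orderings}, in which the graph is represented by touching discs and larger discs come first. For classes excluding a fixed minor or topological minor, the best bound we know of is $\adm_d\leq\Oh(d)$~\cite{GKRSS,KPRS}. Nederlof et al.\ further proved that Koebe orderings have weak $d$-coloring number $\Oh(d^4\ln d)$, improving on a general bound of Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky~\cite{DPUY}. They gave an $\Omega(d^3)$ example, conjectured an upper bound of $d^3\ln^{\Oh(1)}d$, and proposed this as a step towards a subcubic bound on $\wcol_d(\Planar)$.

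\paragraph*{Our contribution.} We prove the following.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{r:planar} There are planar graphs with $\wcol_d(G)\geq\Omega(d^3)$. Hence $\wcol_d(\Planar)=\Theta(d^3)$ (Theorem~\ref{thm:planar}).
\item\label{r:adm} Every graph that excludes a fixed topological minor has a vertex ordering whose $d$-admissibility is $\Oh(d/\ln d)$ for all $d\geq 2$ simultaneously (Theorem~\ref{thm:adm}).
\item\label{r:koebe} Every Koebe ordering has weak $d$-coloring number $\Oh(d^4)$, and some have weak $d$-coloring number $\Omega(d^4)$ (Theorem~\ref{thm:koebe} and Proposition~\ref{prop:koebe}).
\end{enumerate}

Result~\ref{r:planar} refutes the conjecture of Joret and Micek, and with it the asymptotics of all three parameters on planar graphs are known. The building block is a complete binary tree with a path through each level. Dujmovi\'c, Joret, Micek, Morin, and Wood~\cite{DJMMW} used this graph for a lower bound in product structure theory. We show that under any ordering an average \emph{leaf} of it weakly $d$-reaches $\Omega(d^2)$ vertices, where $d$ is proportional to the height. As the leaves lie on one face, the stacking technique of~\cite{GKRSS,JM} gains another factor of $d$ while preserving planarity.

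Result~\ref{r:adm} covers graphs of bounded genus and all proper minor-closed classes, and it is tight for every such class that contains all planar graphs. We isolate the packing property behind the area argument of~\cite{NPW}, and verify it for graphs on surfaces with vortices by using arcs of circles alongside discs.

Result~\ref{r:koebe} refutes the conjecture of Nederlof et al. Together with~\ref{r:planar}, it shows that the worst case for Koebe orderings is larger than $\wcol_d(\Planar)$ by a factor of $\Theta(d)$. The upper bound keeps the measure and the two-level greedy scheme of~\cite{NPW}. The saving comes from measuring the space left between two large discs, rather than counting the scales at which discs appear.

\section{Preliminaries}

Graphs are finite and simple, and the length of a path is its number of edges. Subscripts in $\Oh_k(\cdot)$ and $\Omega_k(\cdot)$ list the parameters on which the hidden constant may depend.

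\paragraph*{Generalized coloring numbers.}
Let $\preceq$ be a \emph{vertex ordering} of a graph $G$, that is, a total order on $V(G)$. A vertex $w$ is \emph{weakly $d$-reachable} from $u$ if $w$ is the $\preceq$-minimum of some $u$--$w$ path of length at most $d$. These vertices form the set $\WReach^{G,\preceq}_d[u]$, and we drop superscripts that are clear from the context. We let $\wcol_d(G,\preceq)$ be the largest size of such a set.

A \emph{$d$-fan} at $u$ is a family of paths of length at most $d$ that start at $u$ and are otherwise disjoint, such that each path ends at a vertex smaller than $u$ and has all internal vertices larger than $u$. We let $\adm_d(G,\preceq)$ be the largest size of a $d$-fan at any vertex. The minima of these two quantities over all vertex orderings are $\wcol_d(G)$ and $\adm_d(G)$. Both are non-decreasing in $d$.

\paragraph*{Coin models.}
A \emph{coin model} of $G$ assigns to each vertex $v$ a closed disc $D(v)\subseteq\R^2$ of positive radius, so that the discs have disjoint interiors and discs of adjacent vertices touch. Koebe~\cite{Koe} proved that every planar graph has one. A \emph{Koebe ordering} lists the vertices by non-increasing radii in some coin model, with ties broken arbitrarily. We also need the counterpart of Koebe's theorem for surfaces, orientable or not.

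\begin{theorem}[{\cite[Section~13.7]{Thu}}, see also \cite{Moh}]\label{thm:packing}
Let $T$ be a simplicial triangulation of a closed surface $\Sigma$ with Euler characteristic $\chi<0$. Then there are a metric of constant curvature $-1$ on $\Sigma$ and embedded hyperbolic discs $D(v)$, $v\in V(T)$, with disjoint interiors, such that each $D(v)$ touches the discs of the neighbors of $v$, in the cyclic order given by $T$.
\end{theorem}

\paragraph*{Excluded topological minors.}
A graph $X$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $X$. In a tree decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is the subgraph it induces, with each of its adhesion sets made into a clique.

A graph is \emph{$k$-almost-embeddable} if, after deleting at most $k$ vertices called \emph{apices}, it can be written as $G_0\cup G_1\cup\dots\cup G_s$ with $s\leq k$, where:
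\begin{itemize}[nosep]
\item $G_0$ is drawn without crossings in a closed surface of Euler genus at most $k$;
\item the \emph{vortices} $G_1,\dots,G_s$ are vertex-disjoint and are associated with disjoint closed topological discs in this surface;
\item the disc of $G_i$ meets the drawing exactly in the vertices of $V(G_0)\cap V(G_i)$, and these lie on its boundary in a cyclic order $x_1,\dots,x_n$; and
\item $G_i$ has a path decomposition $(B_1,\dots,B_n)$ with $x_j\in B_j$ and $|B_j|\leq k+1$ for all $j$.
\end{itemize}

\begin{theorem}[Grohe and Marx~\cite{GM}, building on Robertson and Seymour~\cite{RS}]\label{thm:structure}
For every graph $X$ there is $k$ such that every graph excluding $X$ as a topological minor has a tree decomposition with adhesion sets of size at most $k$, in which every torso is $k$-almost-embeddable or has at most $k$ vertices of degree larger than $k$.
\end{theorem}

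\section{Weak coloring numbers of planar graphs}

The goal of this section is the cubic lower bound.

\begin{theorem}\label{thm:planar}
For every positive integer $h$ there is a planar graph $G$ with
$$\wcol_{28h}(G)\geq h^3.$$
Consequently, $\lfloor d/28\rfloor^3\leq\wcol_d(\Planar)\leq\binom{d+2}{2}(2d+1)$ for every $d$.
\end{theorem}

The upper bound in the second sentence is that of~\cite{HOQRS}. For the lower bound, we first reduce the task to a quadratic bound for vertices on a single face. The reduction is the stacking argument of Grohe et al.~\cite{GKRSS} and of Joret and Micek~\cite{JM}, except that copies are attached through a chosen subset of their vertices.

\begin{lemma}\label{lem:stack}
Let $F$ be a graph, $S\subseteq V(F)$, $q>0$, and let $r,m$ be positive integers. Suppose that every vertex of $F$ is at distance at most $r$ from $S$, and that for every vertex ordering of $F$ some $s\in S$ satisfies $|\WReach_r[s]|\geq q$. Let $F^+$ be obtained from $F$ by adding a vertex with neighborhood $S$. Then there is a graph $G$ with $\wcol_{r+m}(G)\geq mq$ in which every block is isomorphic to a subgraph of $F^+$.
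\end{lemma}
\begin{proof}
Start with a single vertex $v_0$ and put $S_0=\{v_0\}$. For $i=1,\dots,m$ and each $v\in S_{i-1}$, \emph{attach} $\lceil mq\rceil$ new copies of $F$ to $v$, by joining $v$ to all vertices of $S$ in each of them. Let $S_i$ be the union of the copies of $S$ created in round $i$. The blocks of the resulting graph $G$ are as required.

Suppose that $\wcol_{r+m}(G,\preceq)<mq$ for some ordering $\preceq$. Then every $v\in S_0\cup\dots\cup S_{m-1}$ has an attached copy all of whose vertices are larger than $v$. Otherwise the minimum of each attached copy would be smaller than $v$, and hence weakly $(r+1)$-reachable from $v$ through that copy. This would give $\lceil mq\rceil$ weakly reachable vertices.

For $i=1,\dots,m$, let $F_i$ be such a copy attached to $v_{i-1}$. Choose $v_i\in S_i\cap V(F_i)$ so that $W_i=\WReach_r^{F_i,\preceq}[v_i]$ has size at least $q$. Then $v_0\prec v_1\prec\dots\prec v_m$, and consecutive vertices of this sequence are adjacent. Given $w\in W_i$, follow $v_m,v_{m-1},\dots,v_i$ and then a path in $F_i$ witnessing that $w\in W_i$. This path has length at most $m+r$, and its minimum is $w$ because $w\preceq v_i$. So $\WReach_{r+m}[v_m]$ contains the disjoint sets $W_1,\dots,W_m$ and has size at least $mq$, a contradiction.
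\end{proof}

Let $H_h$ be the graph whose vertices are the pairs of integers $(i,p)$ with $0\leq i\leq h$ and $0\leq p<2^i$, and in which $(i,p)$ is joined to its \emph{children} $(i+1,2p)$, $(i+1,2p+1)$ and to $(i,p+1)$, whenever these exist. The vertices with first coordinate $i$ form \emph{level} $i$, and those of level $h$ are the \emph{leaves}. So $H_h$ is a complete binary tree together with a path through each level; see Figure~\ref{fig:H}. We count every vertex among its own descendants.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9cm,y=0.7cm]
\foreach \i in {0,...,4}{
 \pgfmathtruncatemacro{\n}{2^\i-1}
 \foreach \p in {0,...,\n}{
  \node[circle,fill,inner sep=1.3pt] (v-\i-\p) at ({(2*\p+1)/(2*\n+2)},-\i) {};}}
\foreach \i in {1,...,4}{
 \pgfmathtruncatemacro{\n}{2^\i-1}
 \pgfmathtruncatemacro{\j}{\i-1}
 \draw (v-\i-0)--(v-\i-\n);
 \foreach \p in {0,...,\n}{
  \pgfmathtruncatemacro{\q}{\p/2}
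  \draw (v-\i-\p)--(v-\j-\q);}}
\end{tikzpicture}
\caption{The graph $H_4$.}\label{fig:H}
\end{figure}

Placing $(i,p)$ at the point $((2p+1)/2^{i+1},-i)$ gives a straight-line plane drawing. Each bounded face is a triangle or a quadrilateral, each vertex has degree at most $5$, and all leaves lie on the outer face. In particular, adding a vertex adjacent to all leaves keeps the graph planar.

A graph is planar if its blocks are. So Theorem~\ref{thm:planar} follows from Lemma~\ref{lem:stack}, applied to $F=H_h$, the set $S$ of leaves, $r=12h$, $m=16h$, and $q=h^2/16$, once we prove the next statement.

\begin{lemma}\label{lem:leaves}
For every vertex ordering of $H_h$, the average of $|\WReach_{12h}[s]|$ over all leaves $s$ is at least $h(h+1)/16$.
\end{lemma}

The proof rests on the fact that deleting few vertices from $H_j$ leaves a large component of small diameter. The cycle space argument below is in the spirit of Tim\'ar's proofs of boundary connectivity~\cite{Tim}.

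\begin{claim}\label{cl:robust}
Let $j\geq1$ and let $X\subseteq V(H_j)$ satisfy $|X|\leq j/2$. Then $H_j-X$ has a component $C$ that contains at least $2^{j-1}$ leaves, and in which any two vertices are joined by a path of length at most $12j$.
\end{claim}
\begin{proof}
Let $k=|X|$. The $k+1$ levels $k,k+1,\dots,2k$ exist, so one of them, say level $\ell$, avoids $X$. It induces a path and thus lies in one component $C$ of $H_j-X$. A leaf belongs to $C$ unless the tree path from it to level $\ell$ meets $X$, which can happen only at a level larger than $\ell$. A vertex of such a level has at most $2^{j-k-1}$ leaves among its descendants. Hence at most $k2^{j-k-1}\leq 2^{j-1}$ of the $2^j$ leaves lie outside $C$.

Now let $s,t$ be distinct vertices of $C$. Let $P$ be the $s$--$t$ path in the binary tree, and let $Q$ be any $s$--$t$ path in $C$. We treat paths and cycles as edge sets and add them modulo $2$. All degrees in $P+Q$ are even, so $P+Q$ is the sum of the boundaries of some set of bounded faces. Write $P+Q=Z_1+Z_2$, where $Z_1$ is the sum of those of these boundaries that contain a vertex of $X$, and $Z_2$ is the sum of the others. Put
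$$J=P+Z_1=Q+Z_2.$$
At most $5k$ bounded faces are incident with $X$, so the first expression gives $|J|\leq 2j+4\cdot5k\leq12j$. The second shows that no edge of $J$ is incident with $X$. Finally, $s$ and $t$ are the only vertices of odd degree in $J$, so $J$ contains an $s$--$t$ path. This path lies in $C$ and has length at most $12j$.
\end{proof}

We use the claim through the observation that the minimum of a subgraph of small diameter is weakly reachable from all of its vertices. Families of such subgraphs also underlie the shallow brambles of Bousquet et al.~\cite{BCEJM}. Here we apply the observation at every height and add up the contributions.

\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
For a vertex $w$, let $\nu(w)$ be the number of leaves $s$ with $w\in\WReach_{12h}[s]$. For $j\in\{1,\dots,h\}$, let
$$X_j=\{w\in V(H_h) : \nu(w)\geq 2^{j-1}\}.$$
The descendants of a vertex of level $h-j$ induce a copy $H$ of $H_j$ whose leaves are leaves of $H_h$. We claim that $H$ contains more than $j/2$ vertices of $X_j$. If not, let $C$ be the component of $H-X_j$ given by Claim~\ref{cl:robust}, and let $w$ be its minimum vertex. Then $w$ is weakly $12j$-reachable from every vertex of $C$, so $\nu(w)\geq2^{j-1}$. This contradicts $w\notin X_j$.

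There are $2^{h-j}$ such copies and they are disjoint, so $|X_j|\geq j2^{h-j-1}$. Summing a geometric series shows that $\nu(w)\geq\sum_{j\,:\,w\in X_j}2^{j-2}$ for every $w$. Therefore
$$\sum_{s\text{ leaf}}|\WReach_{12h}[s]|=\sum_w\nu(w)\geq\sum_{j=1}^h2^{j-2}|X_j|\geq 2^{h-3}\sum_{j=1}^hj=2^h\cdot\frac{h(h+1)}{16}.$$
Dividing by the number $2^h$ of leaves gives the lemma.
\end{proof}

This finishes the proof of Theorem~\ref{thm:planar}. The theorem also shows that the $\Oh(d^3)$ bounds for graphs of fixed genus~\cite{HOQRS} and for $K_{3,t}$-minor-free graphs with fixed $t\geq3$~\cite{HW} are tight. Further stacking gives the following.

\begin{corollary}
For all $t\geq s\geq3$ and $d\geq 1$, there is a $K_{s,t}$-minor-free graph $G$ with $\wcol_d(G)\geq\Omega_s(d^s)$.
\end{corollary}
\begin{proof}
It suffices to find, for each $h\geq 1$, a $K_{s,s}$-minor-free graph $G_s$ with $\wcol_{(25+s)h}(G_s)\geq h^s$. Theorem~\ref{thm:planar} provides $G_3$. To obtain $G_{s+1}$, apply Lemma~\ref{lem:stack} with $F=G_s$, $S=V(F)$, $r=(25+s)h$, $q=h^s$, and $m=h$. A $K_{s+1,s+1}$ minor of the result would be a minor of one block, hence of $F^+$, and would yield a $K_{s,s}$ minor of $F$.
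\end{proof}

This is within a logarithmic factor of the upper bound $\Oh_{s,t}(d^s\ln d)$ of Hodor et al.~\cite{HLMR}.\footnote{For $s\geq4$, the bound $\Omega(d^s)$ is mentioned without proof in~\cite[Problem~3]{JM}. The later account in~\cite{HLMR} records $\Omega(d^{s-1}\ln d)$ as the known lower bound.}

\section{Admissibility}

We now extend the admissibility bound of~\cite{NPW} beyond planar graphs.

\begin{theorem}\label{thm:adm}
Let $G$ be a graph that excludes a graph $X$ as a topological minor. Then $G$ has a vertex ordering $\preceq$ such that for every $d\geq2$,
$$\adm_d(G,\preceq)\leq\Oh_X(d/\ln d).$$
\end{theorem}

Coin models are replaced by the following notion. A \emph{piece} in a metric space is a pair $(A,\rho)$, where $A$ is a nonempty compact set and the \emph{size} $\rho>0$ is at least the diameter of $A$. Write $B(x,R)$ for the closed ball with center $x$ and radius $R$. A finite family of pieces $(A_i,\rho_i)$ is \emph{$c$-quadratic} if for all $x$ and $R>0$,
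\begin{equation}\label{eq:quadratic}
\sum_{i\,:\,A_i\cap B(x,R)\neq\emptyset}\min(\rho_i,R)^2\leq cR^2.
\end{equation}
A \emph{$c$-quadratic model} of a graph is a $c$-quadratic family $(A(v),\rho(v))$, indexed by the vertices, in which the sets of adjacent vertices intersect. Theorem~\ref{thm:adm} reduces to two lemmas.

\begin{lemma}\label{lem:model-adm}
If $\preceq$ lists the vertices of a graph $G$ by non-increasing size in a $c$-quadratic model, then $\adm_d(G,\preceq)\leq\Oh(cd/\ln d)$ for every $d\geq2$.
\end{lemma}

\begin{lemma}\label{lem:model-exists}
After deleting its apices, a $k$-almost-embeddable graph has an $\Oh_k(1)$-quadratic model.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Take $k$ and a tree decomposition from Theorem~\ref{thm:structure}. For each node $x$ we define an ordering $\preceq_x$ of its torso. If the torso has at most $k$ vertices of degree larger than $k$, put these first; then every fan has size at most $k$. Otherwise put the apices first, and order the other vertices using Lemmas~\ref{lem:model-adm} and~\ref{lem:model-exists}. At most $k$ paths of a fan end at apices and the remaining paths avoid the apices. So in both cases $\preceq_x$ has $d$-admissibility $\Oh_k(d/\ln d)$ for all $d\geq2$.

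Root the tree and order its nodes so that ancestors precede descendants. Let $\home(v)$ be the node nearest to the root whose bag contains $v$. Define $\preceq$ by comparing the nodes $\home(v)$, and using $\preceq_x$ among the vertices with $\home(v)=x$.

Consider a $d$-fan at $u$. Let $x=\home(u)$, and let $S$ be the adhesion set between $x$ and its parent, with $S=\emptyset$ at the root. The vertices of $S$ precede $u$, so at most $k$ paths of the fan meet $S$. Let $P$ be any other path of the fan. As $P$ avoids $S$, the node $\home(v)$ lies in the subtree of $x$ for every $v\in V(P)$. The last vertex of $P$ precedes $u$, so its top node is $x$.

Delete from $P$ all vertices outside the bag of $x$. The two neighbors of each deleted stretch lie in a common adhesion set, so we obtain a path in the torso with the same ends. All its vertices have top node $x$, so $\preceq$ and $\preceq_x$ agree on it. The shortened paths thus form a $d$-fan at $u$ for $\preceq_x$, and the original fan has size at most $k+\Oh_k(d/\ln d)$.
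\end{proof}

The proof of the first lemma is a discrete form of the argument in~\cite[Section~3]{NPW}.

\begin{proof}[Proof of Lemma~\ref{lem:model-adm}]
Consider a $d$-fan at $u$, and rescale the metric and the sizes so that $\rho(u)=1$. Internal vertices of the paths then have size at most $1$, and their last vertices have size at least $1$. Fix $o\in A(u)$ and let $f(v)$ be the distance from $o$ to $A(v)$. For every edge $vv'$ we have $f(v')\leq f(v)+\rho(v)$. Put $L=\lceil\frac14\log_2d\rceil$. By~\eqref{eq:quadratic} for $B(o,2^L)$, at most $c4^L\leq4c\sqrt d$ paths end at a vertex $v$ with $f(v)\leq2^L$. Call the other paths \emph{long}.

Let $U$ be the set of vertices $w$ with $\rho(w)\leq1$ and $f(w)\leq2^L$, and define
$$\omega(w)=\frac{\rho(w)}{\max(1,f(w))}\qquad\text{for }w\in U.$$
For each $i\in\{1,\dots,L\}$, condition~\eqref{eq:quadratic} for $B(o,2^i)$ shows that the vertices with $2^{i-1}\leq\max(1,f(w))\leq2^i$ contribute at most $4c$ to $\sum_{w\in U}\omega(w)^2$. So this sum is at most $4cL$.

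Let $P$ be a long path and let $t\in[1,2^L]$. The last vertex $w$ of $P$ with $f(w)\leq t$ has a successor on $P$, so $f(w)\leq t<f(w)+\rho(w)$. In particular $w\neq u$, and $w$ belongs to the set $U_P$ of internal vertices of $P$ that lie in $U$. Hence the intervals $[f(w),f(w)+\rho(w)]$ with $w\in U_P$ cover $[1,2^L]$, which gives
$$\sum_{w\in U_P}\omega(w)\geq\int_1^{2^L}\frac{dt}{t}=L\ln2.$$
As $|U_P|\leq d$, the Cauchy--Schwarz inequality yields $\sum_{w\in U_P}\omega(w)^2\geq(L\ln2)^2/d$. The sets $U_P$ are disjoint, so there are at most $4cd/(L\ln^22)=\Oh(cd/\ln d)$ long paths.
\end{proof}

For the second lemma, we fill the place of each vortex with a single coin and represent the vertices of the vortex by arcs of its boundary.

\begin{proof}[Proof of Lemma~\ref{lem:model-exists}]
Let the graph be $G_0\cup G_1\cup\dots\cup G_s$ as in the definition, with empty vortices discarded. Inside the disc of each vortex draw a new vertex, its \emph{hub}, and join it to the boundary vertices $x_1,\dots,x_n$. Add two handles away from the drawing, obtaining a surface $\Sigma$ with $-k-2\leq\chi<0$. Extend the drawn simple graph to a simplicial triangulation of $\Sigma$ by adding vertices and edges, and apply Theorem~\ref{thm:packing}.

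By the Gauss--Bonnet formula, $\Sigma$ has area $2\pi|\chi|$. A disc of radius $R$ in the hyperbolic plane has area $2\pi(\cosh R-1)\geq\pi R^2$ and circumference $2\pi\sinh R$. So every ball in $\Sigma$ satisfies
\begin{equation}\label{eq:area}
\mathrm{area}(B(x,R))\leq2\pi\min(\cosh R-1,|\chi|)\leq\Oh_k(R^2).
\end{equation}
Moreover, the radius $r$ of any disc of the packing satisfies $r^2\leq2|\chi|$, and therefore $\sinh r\leq\Oh_k(r)$.

\smallskip\noindent\emph{Discs.}
Give each $v\in V(G_0)$ the piece $(D(v),2r)$, where $r$ is the radius of $D(v)$. If $D(v)$ meets $B(x,R)$, then it contains a disc of radius $\min(r,R)$ that meets $B(x,R)$. These smaller discs lie in $B(x,3R)$, have disjoint interiors, and have area at least $\frac\pi4\min(2r,R)^2$. By~\eqref{eq:area}, the discs form an $\Oh_k(1)$-quadratic family.

\smallskip\noindent\emph{Arcs.}
Fix a vortex with bags $B_1,\dots,B_n$. Let $\Gamma$ be the circle bounding the disc of its hub, and let $r$ be its radius. The points $p_j$ at which $D(x_j)$ touches $\Gamma$ appear in cyclic order. They cut $\Gamma$ into consecutive closed arcs $J_1,\dots,J_n$, where $J_j$ starts at $p_j$. Give each vertex $v$ of the vortex the arc $\bigcup_{j\,:\,v\in B_j}J_j$, with its length as its size. Adjacent vertices of the vortex get intersecting arcs, and every point other than $p_1,\dots,p_n$ lies in the arcs of at most $k+1$ vertices.

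An arc of length $\ell$ that meets $B(x,R)$ has a subarc of length $\min(\ell,R)$ inside $B(x,2R)$. So the sum in~\eqref{eq:quadratic} over these arcs is at most $(k+1)R\Lambda$, where $\Lambda$ is the length of $\Gamma\cap B(x,2R)$. We check that $\Lambda\leq\Oh_k(R)$.

Write $\Lambda=\theta\sinh r$, where $\theta\leq2\pi$ is the angular measure of $\Gamma\cap B(x,2R)$. It suffices to show that $\theta r\leq\Oh_k(R)$, which is clear if $r\leq R$. If $r>R$, the radial segments of length $R$ going inwards from $\Gamma\cap B(x,2R)$ sweep a subset of $B(x,3R)$ of area
$$\theta\int_{r-R}^r\sinh t\,dt\geq\theta\int_{r-R}^rt\,dt\geq\frac{\theta rR}{2},$$
and~\eqref{eq:area} gives the bound. Hence the arcs of each vortex form an $\Oh_k(1)$-quadratic family.

\smallskip\noindent\emph{Merging.}
There are at most $k$ vortices, so all discs and arcs together form a $c$-quadratic family with $c=\Oh_k(1)$. Every vertex has one piece, except that each boundary vertex $x_j$ has two pieces $(A_1,\rho_1)$ and $(A_2,\rho_2)$, both containing $p_j$. Replace them by the piece $(A_1\cup A_2,\rho_1+\rho_2)$.

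Suppose this piece meets $B(x,R)$, say in a point of $A_1$. If $\rho_1\geq R$, then $\min(\rho_1+\rho_2,R)=\min(\rho_1,R)$. Otherwise both $A_1$ and $A_2$ meet $B(x,2R)$, and
$$\min(\rho_1+\rho_2,R)^2\leq2\min(\rho_1,R)^2+2\min(\rho_2,R)^2.$$
So the new sum in~\eqref{eq:quadratic} for $B(x,R)$ is at most twice the old sum for $B(x,2R)$. We have obtained an $8c$-quadratic model.
\end{proof}

Both lemmas are now established, and so is Theorem~\ref{thm:adm}.

\section{Weak coloring numbers of Koebe orderings}

We return to the plane and remove the logarithm from the $\Oh(d^4\ln d)$ bound of~\cite{NPW}.

\begin{theorem}\label{thm:koebe}
For every Koebe ordering $\preceq$ of a planar graph $G$ and every $d\geq1$,
$$\wcol_d(G,\preceq)\leq12d^4+d^2+25d+1.$$
\end{theorem}

Let $D(\cdot)$ be the underlying coin model, fix a vertex $u$, and put $W=\WReach_d[u]\setminus\{u\}$. Normalize the model so that $D(u)$ is the unit disc centered at the origin $\zz$. Write $r(v)$ for the radius of $D(v)$, and $\near(v)$ and $\far(v)$ for the smallest and largest norm of a point of $D(v)$. If $v$ and $v'$ are adjacent, then $\near(v)\leq\far(v')$.

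As in~\cite{NPW}, let $\mu$ be the measure on $\R^2\setminus\{\zz\}$ with density $1/\|x\|^2$. For $1\leq\alpha<\beta$, the \emph{ring}
$$R(\alpha,\beta)=\{x\in\R^2:\alpha<\|x\|\leq\beta\}$$
has measure $2\pi\ln(\beta/\alpha)$. We need the exact measure of a disc as well.

\begin{claim}\label{cl:disc}
A disc of radius $r$ whose center has norm $a>r$ has measure $\pi\ln\frac{a^2}{a^2-r^2}\geq\pi\frac{r^2}{a^2}$.
\end{claim}
\begin{proof}
In polar coordinates around the center, the measure equals
$$\int_0^r\int_0^{2\pi}\frac{s\,d\theta\,ds}{a^2+s^2+2as\cos\theta}=\int_0^r\frac{2\pi s\,ds}{a^2-s^2}=\pi\ln\frac{a^2}{a^2-r^2}.$$
The inequality follows from $-\ln(1-t)\geq t$.
\end{proof}

Let $w\in W$. All discs on a witnessing path, including $D(u)$, have radius at most $r(w)$. So the center of $D(w)$ has norm at most $2d\,r(w)$, and Claim~\ref{cl:disc} gives
\begin{equation}\label{eq:each}
\mu(D(w))\geq\frac{\pi}{4d^2}.
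\end{equation}
The theorem therefore reduces to the following statement.

\begin{lemma}\label{lem:total}
There is a set $Z$ of at most $d(d+25)$ vertices such that $\sum_{w\in W\setminus Z}\mu(D(w))\leq2\pi d^2\ln4$.
\end{lemma}

Indeed, with~\eqref{eq:each} this gives $|W\setminus Z|\leq8d^4\ln4<12d^4$, and adding $Z$ and $u$ yields Theorem~\ref{thm:koebe}.

Say that a vertex $v$ \emph{spans} the ring $R(\alpha,\beta)$ if $\near(v)\leq\alpha$ and $\far(v)\geq\beta$. It then spans every ring contained in $R(\alpha,\beta)$. Note that $u$ spans no ring. The next claim is a quantitative form of the corridor argument of~\cite{NPW}: two spanning discs leave only bounded measure uncovered, however wide the ring is.

\begin{claim}\label{cl:two}
If distinct vertices $y,z$ span a ring $R$, then $\mu(R\setminus(D(y)\cup D(z)))\leq2\pi\ln4$.
\end{claim}
\begin{proof}
Let $R=R(\alpha,\beta)$. On the ray from $\zz$ through the center of $D(y)$, the points with norms in $[\alpha,\beta]$ form a subsegment of a diameter of $D(y)$. The disc having this subsegment as a diameter lies in $D(y)$ and in the closure of $R$. By Claim~\ref{cl:disc}, its measure is
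$$\pi\ln\frac{(\alpha+\beta)^2}{4\alpha\beta}\geq\pi\ln\frac\beta\alpha-\pi\ln4=\frac{\mu(R)}2-\pi\ln4.$$
The same holds for $z$, and the two discs have disjoint interiors.
\end{proof}

Spanning vertices can be found greedily.

\begin{claim}\label{cl:rings}
Let $F$ be a subgraph of $G$ that contains $u$. There are at most $d$ rings, each spanned by a vertex of $F$, whose union contains the interior of $D(w)$ for every $w\neq u$ at distance at most $d$ from $u$ in $F$.
\end{claim}
\begin{proof}
Let $t_i$ be the maximum of $\far(v)$ over the vertices $v$ at distance at most $i$ from $u$ in $F$. Then $1=t_0\leq t_1\leq\dots\leq t_d$, and the rings $R(t_{i-1},t_i)$ with $t_{i-1}<t_i$ cover the required interiors. For such an $i$, a vertex $v$ attaining $t_i$ is at distance exactly $i$ from $u$, so it has a neighbor $v'$ at distance $i-1$. Hence $\near(v)\leq\far(v')\leq t_{i-1}$, and $v$ spans $R(t_{i-1},t_i)$.
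\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Apply Claim~\ref{cl:rings} to $G$. For each of the resulting rings $R=R(\alpha,\beta)$, we find a set $Z_R$ of at most $d+25$ vertices with
\begin{equation}\label{eq:ring}
\sum_{w\in W\setminus Z_R}\mu(D(w)\cap R)\leq2\pi d\ln4.
\end{equation}
The union $Z$ of the sets $Z_R$ is then as required.

If $\beta\leq4\alpha$, then $\mu(R)\leq2\pi\ln4$ and we take $Z_R=\emptyset$. So assume that $\beta>4\alpha$, and let $y$ span $R$. Then $r(y)\geq(\beta-\alpha)/2>\beta/3$. Let $Y$ be the set of vertices whose discs meet $R$ and have radius at least $\beta/3$; note that $y\in Y$. Each of these discs contains a disc of radius $\beta/3$ that meets $R$ and hence lies within distance $5\beta/3$ of $\zz$. Comparing Euclidean areas gives $|Y|\leq25$.

Now apply Claim~\ref{cl:rings} to $G-y$. We get rings $R_1,\dots,R_\ell$ with $\ell\leq d$, spanned by vertices $z_1,\dots,z_\ell$ different from $y$. Put $Z_R=Y\cup\{z_1,\dots,z_\ell\}$.

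Let $w\in W\setminus Z_R$ be such that $D(w)$ meets $R$. Then $r(w)<\beta/3<r(y)$, so $y\prec w$, and a path witnessing that $w\in W$ avoids $y$. Thus the interior of $D(w)$ is covered by $R_1,\dots,R_\ell$, and its intersection with $R$ is covered by the sets
$$(R\cap R_i)\setminus(D(y)\cup D(z_i)),\qquad i=1,\dots,\ell.$$
Each $R\cap R_i$ is empty or is a ring spanned by both $y$ and $z_i$. By Claim~\ref{cl:two}, each of the displayed sets has measure at most $2\pi\ln4$. Since the discs have disjoint interiors, \eqref{eq:ring} follows.
\end{proof}

\section{A lower bound for Koebe orderings}

Finally, we show that Theorem~\ref{thm:koebe} is tight. The cubic example in~\cite[Section~5]{NPW} is a chain of scaled copies of a gadget with $\Theta(d^2)$ reachable discs. We arrange such a chain in a half-plane, with its first disc touching the boundary line. This lets us chain the chains.

\begin{proposition}\label{prop:koebe}
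For every positive integer $n$ there is a planar graph $G$ with a coin model such that every Koebe ordering $\preceq$ obtained from this model satisfies $\wcol_{10n}(G,\preceq)\geq n^4$.
\end{proposition}
\begin{proof}
We build a family of discs in three steps.

\smallskip\noindent\emph{A comb.} Let $\mathcal A$ consist of the following discs, where $a$ and $b$ are integers:
\begin{itemize}[nosep]
\item the \emph{trunk}: discs of radius $1$ centered at $(0,2a)$ for $0\leq a\leq6n$;
\item the \emph{teeth}: discs of radius $1$ centered at $(2a,6b)$ for $1\leq a\leq2n$ and $n<b\leq2n$;
\item the \emph{targets}: discs of radius $2$ centered at $(4a,6b+3)$ for $1\leq a\leq n$ and $n<b\leq2n$.
\end{itemize}
The axis-parallel squares circumscribed about these discs have disjoint interiors. Let $O$ be the trunk disc centered at $\zz$. Each of the $n^2$ targets is reached from $O$ through touching unit discs in at most $8n+1$ steps: at most $6n$ along the trunk, at most $2n$ along a row of teeth, and one more.

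\smallskip\noindent\emph{A chain of combs.} Put $K=3n$ and consider the similarity
$$\varphi(x,y)=(K+1+Kx,\,-Ky).$$
The disc $\varphi(O)$ has radius $K$ and touches $O$. The strip $T=\{-1\leq x\leq1\}$ is mapped to the adjacent strip $\varphi(T)=\{1\leq x\leq2K+1\}$, so the strips $\varphi^j(T)$, $j\geq0$, have disjoint interiors.

The trunk lies in $T\cap\{y\geq-1\}$, so its image lies in $\varphi(T)\cap\{y\leq K\}$. The teeth and targets lie in $\varphi(T)\cap\{y>K\}$, because $4n+2\leq2K+1$ and $6n+5>K$. Applying $\varphi^{j-1}$, we see that within each strip $\varphi^j(T)$ with $j\geq1$, a horizontal line separates the trunk of $\varphi^j(\mathcal A)$ from the teeth and targets of $\varphi^{j-1}(\mathcal A)$. Hence the discs of
$$\mathcal B=\bigcup_{j=0}^{n-1}\varphi^j(\mathcal A)$$
have disjoint interiors. They lie in the half-plane $\{x\geq-1\}$, and their interiors avoid the square $Q'=[-1,1]\times[-3,-1]$.

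\smallskip\noindent\emph{A chain of chains.} Choose $L\geq3$ so that the square $Q=[-1,2L-1]\times[-L,L]$ contains all discs of $\mathcal B$. The similarity
$$\psi(x,y)=\left(\frac yL,\,-1-\frac{x+1}L\right)$$
maps $Q$ onto $Q'\subseteq Q$, and the disc $\psi(O)$ has radius $1/L$ and touches $O$ at $(0,-1)$. The interiors of the discs of $\psi^i(\mathcal B)$ lie in $\psi^i(Q)\setminus\psi^{i+1}(Q)$, and these sets are disjoint for different $i$. So $\bigcup_{i=0}^{n-1}\psi^i(\mathcal B)$ is a coin model of its contact graph $G$, which is therefore planar.

\smallskip
Let $0\leq i,j<n$ and let $E$ be a target. Follow the path
$$\psi^{n-1}(O),\ \psi^{n-2}(O),\ \dots,\ \psi^i(O),\ \psi^i\varphi(O),\ \dots,\ \psi^i\varphi^j(O),$$
and continue inside the comb $\psi^i\varphi^j(\mathcal A)$ to $\psi^i\varphi^j(E)$. The total length is at most $2(n-1)+8n+1<10n$. The radii never decrease along this path, and they double in its last step. So however ties are broken, all $n^4$ discs $\psi^i\varphi^j(E)$ are weakly $10n$-reachable from $\psi^{n-1}(O)$.
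\end{proof}

The construction mirrors the proof of Theorem~\ref{thm:koebe}. The maps $\psi$ and $\varphi$ correspond to the two applications of Claim~\ref{cl:rings}, and the targets of each comb occupy constant measure, as Claim~\ref{cl:two} permits. The proposition concerns one particular coin model, and we do not address how much can be gained by choosing the model. Beyond planar graphs, a factor of $d$ still separates the known bounds $\Omega_t(d^{t-2})$~\cite{GKRSS} and $\Oh_t(d^{t-1})$~\cite{HOQRS} on the weak $d$-coloring number of $K_t$-minor-free graphs.

\end{document}
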